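\documentclass[prd,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Right-handed Neutrino Dark Matter without the Muon Flavour Problem in the Scotogenic $B-L$ Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study right-handed neutrino dark matter (DM) in the scotogenic $U(1)_{B-L}\times Z_2$ model, where one Yukawa matrix controls neutrino mass, relic abundance and lepton flavour violation (LFV). Using only the three singlet fermions required by anomaly cancellation, we give Yukawa couplings in closed form that reproduce any light neutrino mass matrix and leave the size of the DM coupling free. For a degenerate inert doublet they obey ${\rm Br}(\mu\to e\gamma)\le 5.5\,(m_{\nu_e}/\lambda_2M_{\rm DM})^2$, whatever the DM coupling. Here $m_{\nu_e}$ is the beta decay mass and $\lambda_2$ is the quartic coupling that splits the neutral inert scalars. At leading order the observed abundance then follows for DM masses from 0.5 to about 10 TeV, with no resonance, no scalar co-annihilation and ${\rm Br}(\mu\to e\gamma)<10^{-17}$. We also prove a converse. Unless all three singlets are degenerate, photon mediated LFV can be made arbitrarily small in every channel, at fixed Yukawa strength, if and only if a diagonal cofactor of the neutrino mass matrix vanishes. When the $\tau\tau$ cofactor vanishes, the small couplings needed for a long-lived charged scalar are protected by a symmetry, and we express its decay length through neutrino masses.
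\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Cosmological data fix the abundance of dark matter (DM) to about one percent \cite{Planck},
\begin{equation}
\Omega_{\rm DM}h^2=0.120\pm0.001 ,
\label{relic}
\end{equation}
and no particle of the standard model (SM) can supply it. Neutrino oscillations \cite{NuFit} are a second observation that the SM leaves unexplained. The scotogenic mechanism of Ma \cite{Ma} relates the two by letting the dark sector generate neutrino mass at one loop. Its gauged $B-L$ version \cite{Kanemura} also gives a reason for having three singlet fermions, since they cancel the anomalies.

Borah, Nanda, Narendra and Sahu \cite{Borah} showed numerically that Yukawa interactions allow the lightest singlet $N_1$ of this model to be the DM away from the $s$-channel resonances, in agreement with neutrino data and $\mu\to e\gamma$. They also found displaced vertices when the charged inert scalar lies less than $m_\tau$ above $N_1$. Their scan used a real Casas-Ibarra matrix \cite{CI}, vanishing CP phases and $\lambda_2\sim10^{-10}$. The small couplings behind the displaced vertex were chosen by hand.

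The main obstacle for such DM is lepton flavour violation (LFV). For real couplings, Vicente and Yaguna \cite{VY} found that Yukawa annihilation works up to 2 TeV, and that planned muon experiments would cover their whole sample. Recent scans with complex Casas-Ibarra angles still find a strong tension between LFV and annihilation \cite{Sahoo,Chaudhuri}, and Ref.~\cite{Sahoo} reaches about 2 TeV with co-annihilation and conversion processes. A nearly degenerate pair of singlets helps, because it annihilates in the $s$-wave. This was used in Refs.~\cite{STY,SST} for textures close to tri-bimaximal mixing. Cepedello, de la Torre and Masip \cite{Cepedello} recently protected such pairs by a lepton number, which permits a large $\lambda_2$. They found that one pair with no large electron coupling gives the wrong $\theta_{13}$, concluded that at least one more pair is needed, and suppressed LFV in a model with six singlets.

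In this work we determine analytically what can be achieved with three singlets. First, for every neutrino mass matrix we construct couplings whose $\mu\to e\gamma$ rate is bounded independently of the DM coupling. This removes the muon constraint on the relic abundance. Second, we derive a lower bound on LFV that holds for every Yukawa matrix, and a necessary and sufficient condition for suppressing LFV in $\tau$ decays as well. Third, we show that this condition turns the displaced vertex texture of Ref.~\cite{Borah} into the consequence of an approximate symmetry. The idea of a pseudo-Dirac pair accompanied by a weakly coupled third singlet comes from the type I seesaw \cite{Shaposhnikov,KS}, where the analogue of our Eq.~\eqref{cone} is known \cite{FM}. To our knowledge the bounds \eqref{megbound} and \eqref{floor} and the criterion \eqref{iff} are new.

Section \ref{sec2} fixes the notation, and section \ref{sec3} solves the neutrino mass constraint. The bounds on LFV are proved in section \ref{sec4}. We apply them to DM in section \ref{sec5} and to colliders in section \ref{sec6}, and conclude in section \ref{sec7}. All numbers are evaluations of the formulae given; no scan or simulation is used.

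\section{The Model}\label{sec2}

The field content is that of Refs.~\cite{Kanemura,Borah}. Three singlet fermions $N_k$ have $B-L=-1$, a scalar doublet $\eta$ has $B-L=0$, and a scalar singlet $\chi$ has $B-L=2$. Only $N_k$ and $\eta$ are odd under $Z_2$. In the mass basis of the charged leptons and the singlets,
\begin{equation}
-\mathcal L\supset y_{\alpha k}\,\overline{\ell}_{\alpha}\tilde\eta N_k+\lambda_{kk}\,\overline{N_k^c}N_k\chi+\frac{\lambda_2}{2}(H^\dagger\eta)^2+{\rm h.c.}
\end{equation}
The coupling $\lambda_2$ is often called $\lambda_5$, and we make it positive by rephasing $\eta$. With $\langle H^0\rangle=v/\sqrt2$ and $\langle\chi\rangle=u/\sqrt2$,
\begin{equation}
M_k=\sqrt2\lambda_{kk}u,\qquad M_{Z_{B-L}}=2g_{B-L}u,\qquad M_{\eta R}^2-M_{\eta I}^2=\lambda_2v^2 .
\end{equation}
We order the singlets as $M_1\le M_2\le M_3$, write $M_\eta$ for the charged scalar mass, and define
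\begin{equation}
\xi_k=M_k^2/M_\eta^2,\qquad \hat M=\max(M_\eta,M_{\eta R}).
\end{equation}
Note that $\lambda_{11}$ is fixed by $M_1$ and $u$. In sections \ref{sec5} and \ref{sec6} we take $u\gg M_1$ and stay away from the poles, so that annihilation through $Z_{B-L}$ and the singlet scalar is negligible.

\section{Neutrino Mass}\label{sec3}

The one-loop mass matrix is \cite{Ma,Borah}
\begin{equation}
m=y\Lambda y^T,\qquad
\Lambda_k=\frac{M_k}{32\pi^2}\int_{M_{\eta I}^2}^{M_{\eta R}^2}d\mu^2\int_0^1\frac{z\,dz}{z\mu^2+(1-z)M_k^2}>0 ,
\label{mnu}
\end{equation}
where $\Lambda={\rm diag}(\Lambda_k)$ and the integrals give the usual difference of logarithms. We call the smallest and largest light neutrino masses $m_0$ and $\bar m$. The columns of $y$ are $y_k$, and $y_{\rm DM}=|y_1|$. A real Casas-Ibarra matrix implies $\Lambda_1y_{\rm DM}^2\le\bar m$, which is why a large DM coupling is usually tied to a tiny $\lambda_2$.

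Let $A={\rm adj}\,m$ be the matrix of cofactors, equal to $(\det m)\,m^{-1}$ if $m_0\neq0$. Its operator norm is the product of the two largest masses, so $|\det m|=m_0\|A\|$. Since $A={\rm adj}(y^T)\,{\rm adj}(\Lambda)\,{\rm adj}(y)$, every solution of Eq.~\eqref{mnu} satisfies
\begin{equation}
y^TA\,y=(\det m)\,\Lambda^{-1}.
\label{identity}
\end{equation}
Hence, as $\Lambda_1y_{\rm DM}^2$ grows, the flavour direction $a$ of $y_1$ must approach the cone
\begin{equation}
a^TA\,a=0 .
\label{cone}
\end{equation}

Conversely, every non-zero $a$ on this cone gives exact solutions. Normalise $a$ so that its largest component is $a_\sigma=1$, let $e_\sigma$ be the corresponding unit vector, and define
\begin{equation}
b=m\,e_\sigma-\tfrac12m_{\sigma\sigma}\,a,\qquad \tilde m=m-ab^T-ba^T .
\label{bdef}
\end{equation}
Row and column $\sigma$ of $\tilde m$ vanish. Its remaining $2\times2$ block coincides with that of $TmT^T$, where $T=1-(a-e_\sigma)e_\sigma^T$. We have $\det T=1$ and $T^{-1}e_\sigma=a$, so the determinant of this block is
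\begin{equation}
[{\rm adj}(TmT^T)]_{\sigma\sigma}=a^TAa=0 .
\end{equation}
A complex symmetric matrix of rank at most one can be written as $\tilde m=cc^T$. For any $\kappa>0$ we now set
\begin{equation}
y_1=\frac{\kappa a+b/\kappa}{\sqrt{2\Lambda_1}},\qquad
y_2=i\,\frac{\kappa a-b/\kappa}{\sqrt{2\Lambda_2}},\qquad
y_3=\frac{c}{\sqrt{\Lambda_3}} .
\label{sol}
\end{equation}
Then $y\Lambda y^T=ab^T+ba^T+cc^T=m$. The parameter $\kappa$ sets the DM coupling and drops out of the neutrino mass.

We can always choose $a_e=0$, because Eq.~\eqref{cone} then becomes
\begin{equation}
A_{\mu\mu}a_\mu^2+2A_{\mu\tau}a_\mu a_\tau+A_{\tau\tau}a_\tau^2=0 ,
\label{quad}
\end{equation}
which has a non-zero complex solution for any $m$. We make this choice from now on, unless stated otherwise, and write $\tan\phi=|a_\mu/a_\tau|$. The construction covers normal and inverted hierarchy (NH and IH), any $m_0$ and any CP phases. The third singlet supplies $m_{ee}=c_e^2$, the entry that vanishes in the one-pair model of Ref.~\cite{Cepedello}.

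The regime of interest is $\epsilon^2\equiv\bar m/\kappa^2\ll1$. It is stable under radiative corrections if $\Delta\equiv M_2-M_1\lesssim\epsilon^2M_1$ and $\Lambda_3\sim\Lambda_1$. To see this, use the fields $N_\pm=(N_1\pm iN_2)/\sqrt2$. Their Yukawa couplings are $y_\pm=(y_1\mp iy_2)/\sqrt2$, and their mass terms are
\begin{equation}
\tfrac12(M_1+M_2)N_+N_--\tfrac14\Delta\,(N_+^2+N_-^2).
\end{equation}
Equation \eqref{sol} gives $|y_3|/|y_+|=O(\epsilon)$ and $|y_-|/|y_+|=O(\epsilon^2)$. At $\epsilon=0$ the theory conserves $L_e$ and a charge $X$, equal to $+1$ for $N_+$ and the $\mu$ and $\tau$ families, $-1$ for $N_-$, and zero otherwise. The couplings $y_{\alpha3}$ violate these charges by one unit in total, and $y_{\alpha-}$, $y_{e+}$ and $\Delta$ by two. Each parameter that violates them by $n$ units is thus $O(\epsilon^n)$, and products of parameters in loops preserve this counting.

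\section{Lepton Flavour Violation}\label{sec4}

The dipole and non-dipole photon form factors are $A_D=D_{\alpha\beta}/(32\pi^2M_\eta^2)$ and $A_{ND}=C_{\alpha\beta}/(96\pi^2M_\eta^2)$ \cite{TV}, with
\begin{equation}
D=yFy^\dagger,\qquad C=yGy^\dagger .
\end{equation}
Here $F$ and $G$ are diagonal, with entries $F_k=F(\xi_k)$ and $G_k=G(\xi_k)$. They are the functions $F_2$ and $G_2$ of Ref.~\cite{TV}, which we write as
\begin{equation}
F(\xi)=\int_0^1\frac{z^2(1-z)\,dz}{z+(1-z)\xi},\qquad
G(\xi)=\int_0^1\frac{z^3\,dz}{z+(1-z)\xi}.
\label{FG}
\end{equation}
The radiative branching fractions are
\begin{equation}
{\rm Br}(\ell_\beta\to\ell_\alpha\gamma)=\frac{3\alpha_{\rm em}|D_{\alpha\beta}|^2}{64\pi G_F^2M_\eta^4}\,{\rm Br}(\ell_\beta\to\ell_\alpha\nu\bar\nu).
\label{br}
\end{equation}

We need three properties of the loop functions. First, the denominator in Eq.~\eqref{mnu} is at most $\hat M^2[z+(1-z)\xi_k]$. Together with $z\ge4z^2(1-z)$ and $z\ge z^3$, this gives
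\begin{equation}
\frac{F_k}{\Lambda_k}\le\frac1{\Lambda_0},\qquad \frac{G_k}{\Lambda_k}\le\frac4{\Lambda_0},\qquad
\Lambda_0\equiv\frac{\lambda_2v^2M_1}{8\pi^2\hat M^2}.
\label{L0}
\end{equation}

Second, $F/G$ is strictly decreasing. It is the mean of $q=(1-z)/z$ with weight $z^2/(1+q\xi)$. Its derivative is minus the covariance of $q$ and $q/(1+q\xi)$, and this covariance is positive because both increase with $q$.

Third,
\begin{equation}
\frac5{36}\le(1+\xi)F(\xi)\le\frac16\qquad(0\le\xi\le1).
\label{Frange}
\end{equation}
For the lower bound, Jensen's inequality gives $F\ge5/[12(3+2\xi)]$. For the upper bound, the Cauchy-Schwarz inequality gives $2F'^2\le FF''$. Hence $1/F$ is concave, and it equals 6 and 12 at the two ends of the interval.

\subsection{Upper Bound on $\mu\to e$ Transitions}

Inserting Eq.~\eqref{sol} with $a_e=0$ gives, for $\beta=\mu,\tau$,
\begin{equation}
D_{e\beta}=\frac12\Big(\frac{F_1}{\Lambda_1}-\frac{F_2}{\Lambda_2}\Big)b_ea_\beta^*
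+\frac1{2\kappa^2}\Big(\frac{F_1}{\Lambda_1}+\frac{F_2}{\Lambda_2}\Big)b_eb_\beta^*
+\frac{F_3}{\Lambda_3}c_ec_\beta^* .
\label{Deb}
\end{equation}
No term grows with $\kappa$. Let $m_{\nu_e}^2=\sum_\alpha|m_{e\alpha}|^2=\sum_i|U_{ei}|^2m_i^2$, where $U$ is the leptonic mixing matrix. From Eq.~\eqref{bdef} and $|a_\beta|\le1$,
\begin{equation}
|b_e|\le m_{\nu_e},\qquad |b_\beta|\le\tfrac32\bar m,\qquad
|c_ec_\beta|=|m_{e\beta}-a_\beta m_{e\sigma}|\le\sqrt2\,m_{\nu_e}.
\end{equation}
For $\epsilon^2\le1/18$, Eq.~\eqref{L0} therefore yields
\begin{equation}
|D_{e\beta}|\le\Big(\frac12+\frac1{12}+\sqrt2\Big)\frac{m_{\nu_e}}{\Lambda_0}\le\frac{2m_{\nu_e}}{\Lambda_0},\qquad
|C_{e\beta}|\le\frac{8m_{\nu_e}}{\Lambda_0}.
\label{DCbound}
\end{equation}
Using $G_F^2v^4=1/2$ in Eq.~\eqref{br}, we obtain
\begin{equation}
{\rm Br}(\mu\to e\gamma)\le\mathcal B\equiv24\pi^3\alpha_{\rm em}\,\frac{\hat M^4}{M_\eta^4}\Big(\frac{m_{\nu_e}}{\lambda_2M_1}\Big)^2,\qquad 24\pi^3\alpha_{\rm em}\simeq5.43 .
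\label{megbound}
\end{equation}
This one-loop bound holds for every neutrino mass matrix and every singlet spectrum, and it does not contain the DM coupling. It also bounds $\tau\to e\gamma$. For $M_1=1$ TeV, $\hat M=M_\eta$ and $m_{\nu_e}\le50$ meV, the MEG II limit of $1.5\times10^{-13}$ \cite{MEG} is met whenever $\lambda_2\ge4\times10^{-7}$.

The other muon processes are suppressed along with it. Inserting Eq.~\eqref{DCbound} in Eq.~(22) of Ref.~\cite{TV}, the photonic part of ${\rm Br}(\mu\to3e)$ is at most
\begin{equation}
\frac{\alpha_{\rm em}}{8\pi}\Big[\frac{16}{9}+\frac{16}{3}+\frac{16}{3}\ln\frac{m_\mu}{m_e}-\frac{22}{3}\Big]\mathcal B<0.01\,\mathcal B .
\end{equation}
Photonic $\mu$--$e$ conversion is proportional to $|A_{ND}-A_D|^2$. A pure dipole gives about $3\times10^{-3}\,{\rm Br}(\mu\to e\gamma)$ in aluminium \cite{KKO}, so the rate is below $(7/3)^2\times3\times10^{-3}\,\mathcal B<0.02\,\mathcal B$.

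Boxes, $Z_{B-L}$ penguins and higher loops scale at least as favourably. An amplitude that changes $L_e$ must contain a coupling from the electron row of $y$. It is also even in $y_3$, since the sign of $N_3$ is unphysical. It therefore carries a factor $y_{e1}$, $y_{e2}$ or $y_{e3}y_{\beta3}$, up to complex conjugation. At fixed $y_{\rm DM}$ each of these is $O(\epsilon^2)$, that is, proportional to $1/\lambda_2$.

\subsection{Lower Bound and the Cofactor Condition}

We now ask whether some Yukawa matrix, not necessarily of the form \eqref{sol}, can suppress all channels at once. For each flavour define
\begin{equation}
\theta_\alpha^2=\sum_{\beta\ne\alpha}\frac{|D_{\beta\alpha}|^2}{D_{\alpha\alpha}^2},\qquad r_\alpha=\frac{|A_{\alpha\alpha}|}{\|A\|},\qquad d=\frac{De_\alpha}{D_{\alpha\alpha}} .
\end{equation}
Equations \eqref{identity} and \eqref{L0} give
\begin{equation}
|d^TAd|=\frac{|\det m|}{D_{\alpha\alpha}^2}\Big|\sum_k\frac{F_k^2\,y_{\alpha k}^{*2}}{\Lambda_k}\Big|\le\frac{m_0\|A\|}{\Lambda_0D_{\alpha\alpha}} .
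\label{sumrule}
\end{equation}
Since $|d-e_\alpha|=\theta_\alpha$, the left side is at least $\|A\|(r_\alpha-2\theta_\alpha-\theta_\alpha^2)$. Using also $D_{\alpha\alpha}\ge F_1|y_{\alpha1}|^2$, every solution of Eq.~\eqref{mnu} obeys
\begin{equation}
2\theta_\alpha+\theta_\alpha^2\ \ge\ r_\alpha-\frac{m_0}{\Lambda_0F_1|y_{\alpha1}|^2}.
\label{floor}
\end{equation}
For TeV masses, $|y_{\alpha1}|\sim1$ and $m_0\lesssim10$ meV, the last term is of order $10^{-9}/\lambda_2$ or less. At larger $\lambda_2$, a DM coupling to flavour $\alpha$ thus forces radiative LFV involving that flavour unless $r_\alpha$ is small.

At small $\lambda_2$ the bound can be empty, and cancellations in $D$ are possible. They cannot, however, remove $D$ and $C$ together. To state this precisely, fix $m$, $F$, $G$ and $\Lambda$, and consider
\begin{equation}
\mathcal S=\{y:\ y\Lambda y^T=t\,m\ \text{for some }t>0\},\qquad
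\mathcal R(y)=\max_{\alpha\ne\beta}\frac{|D_{\alpha\beta}|+|C_{\alpha\beta}|}{{\rm tr}\,y^\dagger y}.
\end{equation}
Varying $t$ rescales $\Lambda$, so $\mathcal S$ contains the solutions for all values of $\lambda_2$.\footnote{The ratios $\Lambda_k/\Lambda_1$ depend on $\lambda_2$ beyond first order. The proof is unchanged if they vary in a compact set of positive values, since one can pass to a subsequence on which they converge.} The observed mixing implies that $m$ is not block diagonal in any ordering of the flavours. \emph{If the three $M_k$ are not all equal, then}
\begin{equation}
\inf_{y\in\mathcal S}\mathcal R(y)=0\quad\Longleftrightarrow\quad A_{ee}A_{\mu\mu}A_{\tau\tau}=0 .
\label{iff}
\end{equation}

Suppose first that $A_{\alpha\alpha}=0$. Then $a=e_\alpha$ lies on the cone \eqref{cone}. For the solution \eqref{sol}, every off-diagonal entry of $D$ and $C$ has the form \eqref{Deb} and stays bounded as $\kappa\to\infty$. Since ${\rm tr}\,y^\dagger y$ grows as $\kappa^2$, we get $\mathcal R\to0$. The relative size of the other two rows of $y$ tends to zero, so boxes and all other LFV amplitudes are suppressed too.

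Suppose next that $\mathcal R(y^{(n)})\to0$. Both $\mathcal S$ and $\mathcal R$ are invariant under positive rescaling, so we may set ${\rm tr}\,y^{(n)\dagger}y^{(n)}=1$. The $t_n$ are then bounded. On a subsequence, $y^{(n)}\to y\ne0$ and $t_n\to t\ge0$, and the limit has diagonal $D$ and $C$.

Assume $t>0$. No row of $m$ vanishes, so no row of $y$ does. The diagonal matrix $D$ is then positive definite, and hence $y$ is invertible. The matrix
\begin{equation}
K=CD^{-1}=y\,GF^{-1}y^{-1}
\end{equation}
is diagonal, and $tKm=y\,GF^{-1}\Lambda\,y^T$ is symmetric. It follows that $(K_{\alpha\alpha}-K_{\beta\beta})m_{\alpha\beta}=0$. As $m$ is not block diagonal, $K$ is a multiple of the identity, and so the three ratios $G_k/F_k$ are equal. Strict monotonicity of $F/G$ gives $M_1=M_2=M_3$, a contradiction.

Therefore $t=0$ and $y\Lambda y^T=0$. Sylvester's rank inequality gives $2\,{\rm rank}\,y\le3$, so $y=aw^T$ with non-zero vectors $a$ and $w$. Since $D\propto aa^\dagger$ is diagonal, we may take $a=e_\alpha$ for some $\alpha$. Applying Eq.~\eqref{identity} to $t_nm$ gives
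\begin{equation}
y^{(n)T}Ay^{(n)}=t_n(\det m)\Lambda^{-1}\to0 .
\end{equation}
Thus $A_{\alpha\alpha}ww^T=0$, which proves Eq.~\eqref{iff}.

The condition can be tested with neutrino data, and it has been studied as a texture in Refs.~\cite{LC,LMW}. It requires $m_0>0$ and that the three lengths $p_i/m_i$, with $p_i=|U_{\alpha i}|^2$, form a triangle, whose angles fix the Majorana phases. For $\alpha=\mu,\tau$, the $3\sigma$ ranges of Ref.~\cite{NuFit}, rounded outwards, give $p_1\ge0.055$, $p_2\le0.50$ and $0.38\le p_3\le0.61$. The triangle inequalities then have the following consequences.
\begin{itemize}
\item For NH and $\alpha=\mu,\tau$, we need $p_1/m_1\le p_2/m_2+p_3/m_3$. With $m_2\ge8.3$ meV and $m_3\ge49$ meV this gives $m_1>0.7$ meV.
\item For IH and $\alpha=\mu,\tau$, we need $m_3/m_1\ge p_3/(1-p_3)$. This gives $\sum_im_i>0.15$ eV, above the Planck limit of 0.12 eV \cite{Planck}.
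\item For $\alpha=e$, NH is impossible because $p_1>1/2$, and IH requires $m_3\approx1$--$3$ meV.
\end{itemize}
The case $A_{\tau\tau}=0$ is allowed. For example, take $m_i=(5,10,50.3)$ meV, $\sin^2\theta_{12}=0.31$, $\sin^2\theta_{13}=0.022$, $\sin^2\theta_{23}=0.5$ and $\cos\delta=0$. The lengths are $(32.5,\,34.8,\,9.7)\ {\rm eV}^{-1}$, which do form a triangle.

\section{Dark Matter}\label{sec5}

We work with the solution \eqref{sol} in the protected regime, where $y_2=iy_1$ up to $O(\epsilon^2)$. The splitting $\Delta$ is far below the freeze-out temperature $T_F=M_1/x_F$, with $x_F\approx25$, and we take $N_3$ heavy enough to be absent. The two light singlets freeze out together \cite{GS}, after which $N_2$ decays to $N_1\gamma$ \cite{SST}. For $s$-wave annihilation, Eq.~\eqref{relic} requires \cite{Steigman}
\begin{equation}
\sigma_{\rm eff}v=\sigma_0\simeq2.2\times10^{-26}\ {\rm cm^3s^{-1}}=1.9\times10^{-9}\ {\rm GeV}^{-2},
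\end{equation}
to about ten percent. We use tree-level cross sections, drop terms of relative order $1/x_F$, and neglect the splittings within $\eta$.

\subsection{Relic Density without Scalar Co-annihilation}

At threshold, $\eta$ exchange and a Fierz rearrangement give, up to an overall sign, the interaction
\begin{equation}
\frac{y_{\alpha i}y^*_{\beta j}}{2(M_1^2+M_\eta^2)}\,(\overline\ell_\alpha\gamma^\mu P_L\ell_\beta)(\overline N_j\gamma_\mu P_RN_i).
\end{equation}
For massless leptons only the vector current of the singlets annihilates in the $s$-wave, and it is antisymmetric in $i,j$. Summing over charged leptons and neutrinos and averaging over the pair,
\begin{equation}
\sigma_{\rm eff}v=\frac{M_1^2\sum_{\alpha\beta}|y_{\alpha1}y_{\beta2}^*-y_{\alpha2}y_{\beta1}^*|^2}{32\pi(M_1^2+M_\eta^2)^2}
=\frac{y_{\rm DM}^4M_1^2}{8\pi(M_1^2+M_\eta^2)^2}.
\label{sigNN}
\end{equation}
The first form reduces to Eq.~(12) of Ref.~\cite{SST} for the texture used there. The sum never exceeds $4|y_1|^2|y_2|^2$, and $y_2=iy_1$ attains this value. Our solution thus has the largest $s$-wave rate available to a degenerate pair with couplings of given size.

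The relic abundance fixes $\kappa$ through
\begin{equation}
y_{\rm DM}^2=\sqrt{8\pi\sigma_0}\,\frac{M_1^2+M_\eta^2}{M_1}\simeq0.22\,\frac{M_1}{\rm TeV}\Big(1+\frac{M_\eta^2}{M_1^2}\Big).
\label{yrelic}
\end{equation}
The perturbativity condition $|y_+|^2=2y_{\rm DM}^2\le4\pi$ becomes
\begin{equation}
M_1\lesssim\frac{29\ {\rm TeV}}{1+M_\eta^2/M_1^2}.
\label{Mmax}
\end{equation}
This is about 12 TeV at $M_\eta=1.2M_1$, where scalar co-annihilation is already Boltzmann suppressed. Near this endpoint the tree-level result is only indicative.

Equations \eqref{mnu} and \eqref{yrelic} also give $\epsilon^2=\bar m|a|^2/(2\Lambda_1y_{\rm DM}^2)\approx10^{-9}/\lambda_2$, almost independently of the heavy masses. The single choice $\lambda_2=10^{-4}$ therefore serves for the whole range, with $\Delta\lesssim10^{-5}M_1$.

It remains to check $\tau\to\mu$ transitions. Here $|D_{\mu\tau}|=F_1y_{\rm DM}^2\sin2\phi$, and eliminating $y_{\rm DM}$ gives
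\begin{align}
{\rm Br}(\tau\to\mu\gamma)&=\frac{3\alpha_{\rm em}\sigma_0}{8G_F^2M_1^2}\,[(1+\xi_1)F_1]^2\sin^22\phi\ {\rm Br}(\tau\to\mu\nu\bar\nu)\nonumber\\
&\simeq(1.3\text{--}1.9)\times10^{-10}\,\sin^22\phi\,\Big(\frac{\rm TeV}{M_1}\Big)^2 .
\label{tmg}
\end{align}
By Eq.~\eqref{Frange}, the quoted range covers all $M_\eta\ge M_1$. The angle $\phi$ is set by a root of Eq.~\eqref{quad}. For instance, IH with $m_0=0$ gives $\sin^22\phi=\sin^22\theta_{23}$. The limit of $4.2\times10^{-8}$ \cite{Belle1} is satisfied for any neutrino parameters once $M_1\gtrsim70$ GeV.

For $\tau\to3\mu$ we use Eqs.~(21) and (22) of Ref.~\cite{TV}. The Majorana box cancels because $y_{\mu1}^2+y_{\mu2}^2=O(\epsilon^2)$. The other box has a loop function of modulus at most one and a flavour factor $\sin^3\phi\cos\phi\le0.325$, so
\begin{equation}
{\rm Br}(\tau\to3\mu)_{\rm box}\le\frac{0.174}{16G_F^2}\Big[0.325\,\frac{\sigma_0}{\pi}\,\frac{(1+\xi_1)^2}{\xi_1}\Big]^2 .
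\end{equation}
This is below $2.3\times10^{-9}$ for $M_1\le M_\eta\le5M_1$. The photonic part is less than $2\times10^{-3}$ times Eq.~\eqref{tmg}, so the total is well within the limit of $2.1\times10^{-8}$ \cite{Belle2}.

Neutrino data, the relic abundance and these LFV limits are therefore satisfied together, for any hierarchy and any phases, throughout the region $M_1\ge0.5$ TeV, $1.2\le M_\eta/M_1\le5$ allowed by Eq.~\eqref{Mmax}. We start at 0.5 TeV only to stay above the region covered by slepton searches \cite{ATLAS}. Table \ref{tab} gives examples. Their muon rates lie below all the projected sensitivities listed in Ref.~\cite{VY}, so null results in those experiments would not exclude Yukawa annihilation.

\begin{table}[htb]
\begin{tabular}{|c|c|c|c|c|}
\hline
$M_1$ (TeV)&$M_\eta$ (TeV)&$y_{\rm DM}^2$&${\rm Br}(\tau\to\mu\gamma)/\sin^22\phi$&${\rm Br}(\mu\to e\gamma)$\\
\hline
0.5&1&0.55&$6.6\times10^{-10}$&$<5.5\times10^{-18}$\\
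1&2&1.1&$1.6\times10^{-10}$&$<1.4\times10^{-18}$\\
3&6&3.3&$1.8\times10^{-11}$&$<1.6\times10^{-19}$\\
10&12&5.3&$1.7\times10^{-12}$&$<1.4\times10^{-20}$\\
\hline
\end{tabular}
\caption{Values of Eqs.~\eqref{yrelic}, \eqref{tmg} and \eqref{megbound} for $\lambda_2=10^{-4}$ and $m_{\nu_e}=50$ meV. For $m_{\nu_e}=10$ meV, typical of NH, the last column is 25 times smaller.}
\label{tab}
\end{table}

\subsection{Relic Density with Scalar Co-annihilation}

For $\delta M=M_\eta-M_1\ll T_F$, the pair and the doublet contribute four states each. We neglect the quartic couplings, electroweak breaking and Sommerfeld corrections. The averaged cross sections are then
\begin{equation}
\sigma_{NN}v=\frac{y_{\rm DM}^4}{32\pi M_1^2},\quad
\sigma_{N\eta}v=\frac{y_{\rm DM}^2(3g^2+g'^2)}{256\pi M_1^2},\quad
\sigma_{\eta\eta}v=\frac{3g^4+6g^2g'^2+g'^4}{512\pi M_1^2}.
\end{equation}
The first is Eq.~\eqref{sigNN}, and the last is the pure gauge result for an inert doublet \cite{Hambye}. The second describes $N\eta\to\ell W,\ \ell B$. At threshold only $s$-channel lepton exchange contributes for transverse polarisations. It gives a spin-averaged $|\mathcal M|^2=y_{\rm DM}^2(3g^2+g'^2)/8$, and $\sigma v=|\mathcal M|^2/(32\pi M_1^2)$. The amplitude for $\eta\eta\to\ell\ell$ cancels between $N_1$ and $N_2$.

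With $\sigma_{\rm eff}=(\sigma_{NN}+2\sigma_{N\eta}+\sigma_{\eta\eta})/4$, $g^2=0.42$ and $g'^2=0.13$, the relic condition reads
\begin{equation}
16y_{\rm DM}^4+5.6\,y_{\rm DM}^2+0.87\simeq12.2\,(M_1/{\rm TeV})^2 .
\label{coann}
\end{equation}
It has a perturbative solution for $M_1$ from about 0.3 to 7 TeV. At 500 GeV it gives $y_{\rm DM}^2\simeq0.23$.

\subsection{Direct Detection of Dark Matter}

A pseudo-Dirac pair can scatter inelastically through photon exchange \cite{SST}. On xenon, for speeds up to 800 km/s, the available centre of mass energy is below 0.46 MeV. A splitting $\Delta\ge1$ MeV closes this channel, and it is compatible with $\Delta\lesssim\epsilon^2M_1$ for $\lambda_2\lesssim10^{-4}$ and $M_1\ge0.5$ TeV.

Tree-level spin-independent scattering is proportional to the mixing of $\chi$ with the Higgs boson, which plays no role above and can be small. Elastic scattering through Yukawa loops is that of an ordinary Majorana $N_1$ \cite{IYZ} and scales as $y_{\rm DM}^4$. At equal masses, Eq.~\eqref{yrelic} needs a value of $y_{\rm DM}^4$ smaller than $p$-wave freeze-out does, by a factor of order $x_F$. These rates are reduced accordingly.

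\section{Collider Signatures}\label{sec6}

The long-lived $\eta^\pm$ of Ref.~\cite{Borah} requires $\delta M<m_\tau$, a sizeable $y_{\tau1}$ and $|y_{e1}|,|y_{\mu1}|\lesssim10^{-5}$. If the two small couplings are neglected, Eq.~\eqref{identity} gives
\begin{equation}
r_\tau\,\Lambda_1|y_{\tau1}|^2=m_0 .
\end{equation}
For generic neutrino parameters this ties the signature to a tiny $\lambda_2$. At $A_{\tau\tau}=0$, however, we may take $a=e_\tau$ in Eq.~\eqref{sol}. The limit $\epsilon\to0$ then conserves each lepton flavour, so the hierarchy of couplings is radiatively stable. The small couplings are
\begin{equation}
|y_{\alpha1}|\simeq|y_{\alpha2}|\simeq\frac{|m_{\alpha\tau}|}{2\Lambda_1y_{\rm DM}}\quad(\alpha=e,\mu),\qquad \Lambda_1\simeq\frac{\lambda_2v^2}{64\pi^2M_1}.
\end{equation}

Let the neutral scalars lie a few GeV above $\eta^\pm$, and take $\Delta,m_\mu\ll\delta M<m_\tau$. Each open mode has $\Gamma(\eta^\pm\to N_k\ell_\alpha^\pm)=|y_{\alpha k}|^2\delta M^2/(4\pi M_1)$. Summing over $k=1,2$ and $\alpha=e,\mu$,
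\begin{equation}
\Gamma=\frac{512\pi^3M_1\,m_\perp^2\,\delta M^2}{\lambda_2^2v^4y_{\rm DM}^2},\qquad m_\perp^2=|m_{e\tau}|^2+|m_{\mu\tau}|^2 ,
\end{equation}
which corresponds to
\begin{equation}
c\tau\simeq36\ {\rm cm}\ \Big(\frac{\lambda_2}{10^{-4}}\Big)^2\,\frac{y_{\rm DM}^2}{0.25}\ \frac{500\ {\rm GeV}}{M_1}\Big(\frac{\rm GeV}{\delta M}\Big)^2\Big(\frac{25\ {\rm meV}}{m_\perp}\Big)^2 .
\label{ctau}
\end{equation}
Decays through a virtual $\tau$, familiar from staus \cite{Jittoh}, or through a virtual $\eta^0$ cost a factor $G_F^2$. Dimensional analysis puts their partial decay length at the level of 100 m or more for the reference values, so we neglect them.

Equation \eqref{ctau} refers to the solution with $y_{\tau3}=0$. The replacement $c\to c+\zeta a$, $b\to b-\zeta c-\zeta^2a/2$ leaves $m$ unchanged and turns $m_\perp^2$ into $|b_e|^2+|b_\mu|^2$. Equation \eqref{identity} implies $A_{\tau e}b_e+A_{\tau\mu}b_\mu=\det m$, so $m_\perp\ge m_0$ for every $\zeta$. The lightest neutrino mass thus bounds the decay length from above.

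For the NH example of section \ref{sec4}, $m_\perp\approx25$ meV at $\zeta=0$. Take $M_1=500$ GeV, $\delta M=1$ GeV and $y_{\rm DM}$ from Eq.~\eqref{coann}. As $\lambda_2$ runs from $10^{-5}$ to $10^{-4}$, $c\tau$ runs from about 3 mm to 30 cm. All LFV amplitudes, including those for $\tau$ decays, are $O(\epsilon^2)$. Since the daughter lepton is soft, the decay would appear as a kinked or disappearing track.

\section{Conclusions}\label{sec7}

We have shown that the three singlets of the scotogenic $B-L$ model suffice to separate the DM abundance from muon flavour violation, for any neutrino mass matrix. The couplings \eqref{sol} obey the bound \eqref{megbound} for any DM coupling in the regime $\epsilon^2\le1/18$. They give thermal DM up to about 10 TeV without a resonance or a compressed scalar spectrum, and they relate ${\rm Br}(\tau\to\mu\gamma)$ to the DM mass and the neutrino parameters.

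Unless the three singlets are degenerate, LFV can be suppressed at will in all channels exactly when a diagonal cofactor of the neutrino mass matrix vanishes. For DM coupled to the $\tau$, this condition and the Planck limit select NH with $m_1>0.7$ meV. The same condition protects the couplings that make $\eta^\pm$ long-lived.

The flavour bounds and the criterion \eqref{iff} are exact consequences of the one-loop formulae, although at small $\lambda_2$ we prove only that the infimum of $\mathcal R$ is positive and do not compute it. The relic abundances and decay lengths are leading-order results. We have not recast track searches or direct detection data. For the largest couplings, renormalisation group running can destabilise the $Z_2$ symmetric vacuum \cite{Lindner}, so the upper end of the mass range presumes a low cut-off.

\end{document}
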